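\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage[centering,text={14.5cm,22cm}]{geometry}
\usepackage[all]{xy}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{question}[equation]{Question}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newtheorem{say}[equation]{}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\T}{\Theta}
\newcommand{\TT}{\mathbf{T}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\lext}{\underline{\operatorname{Ext}}}
\newcommand{\Hom}{\operatorname{Hom}}
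\newcommand{\Tor}{\underline{\operatorname{Tor}}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\im}{\operatorname{im}}

\begin{document}

\title{Smoothing Calabi-Yau threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section*{Introduction.}

Distinct families of Calabi-Yau threefolds are often linked by a two-step
process. One contracts something on a non-singular member of the first family,
and then deforms the result until it is non-singular again. The second step can
fail for global reasons, even if every singular point can be smoothed on its
own: Namikawa \cite{N} found a Calabi-Yau threefold with a single ordinary
double point which has no smoothing. So one asks:

\begin{question}
Which singular points of a contraction of a Calabi-Yau threefold can always be
removed by a global deformation?
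\end{question}

Among isolated complete intersection singularities, the ordinary double point
is the only exception. This is the main smoothing theorem of Gross
\cite[Thm.~3.8]{G}, and the purpose of this paper is to give a short proof of it.

\begin{theorem}[Theorem \ref{main}]
Let $\pi:\tilde X\to X$ be a birational contraction of a non-singular
Calabi-Yau threefold, and assume that the singularities of $X$ are isolated
complete intersections. Then some deformation of $X$ smooths every singular
point which is not an ordinary double point. In particular, $X$ is smoothable
if none of its singular points is an ordinary double point.
\end{theorem}

The proof goes as follows. In \S\ref{sec1} we embed $X$ in a product of
projective spaces with enough factors to account for $\Pic X$. The normal
bundle $N$ then has $H^1(N)=0$, so the Hilbert scheme is non-singular at $X$.
In \S\ref{sec3} we show that any first order deformation of a singular point
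$P$ differs from a global one by a deformation which lifts to the resolution
away from finitely many \emph{curves} in $\pi^{-1}(P)$. If $\pi^{-1}(P)$
contains a surface, a single point off these curves shows that the difference
has no constant term. If $\pi^{-1}(P)$ is a curve, a non-zero constant term
forces the Hessian at $P$ to be non-degenerate. Hence the total space of the
universal family is non-singular along $X$ away from the ordinary double
points, and generic smoothness finishes the proof. The only Hodge theory needed
is the Lefschetz $(1,1)$-theorem on $\tilde X$. The only classification result
needed is Reid's theorem that terminal Gorenstein threefold points are
hypersurface singularities.

The same embedding gives a short proof of Gross's generalization
\cite[Thm.~2.2]{G} of the Bogomolov-Tian-Todorov theorem, with no use of
duality over an Artin base or along a non-isolated singular locus. This is done
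in \S\ref{sec2}, which is not needed for \S\ref{sec3}.

\begin{theorem}[Theorem \ref{obstructions}]
Let $X$ be a Calabi-Yau threefold with arbitrary canonical singularities. An
obstruction to $T^1$-lifting for $X$ is zero as soon as it becomes zero on the
formal completion of $X$ along $\Sing(X)$.
\end{theorem}

We do not revisit the partial smoothing results for other singularities in
\cite[\S\S4--5]{G}.

We end with some history, and with the sources of the ideas used here. Friedman
\cite{F} expressed the obstruction to smoothing ordinary double points in terms
of the classes of the exceptional curves. Namikawa \cite{N} proved
unobstructedness for isolated rational complete intersection singularities. He
combined the $T^1$-lifting criterion of Ran and Kawamata with the fact that
$H^1(\Omega^1_X)$ is spanned by Chern classes. That fact, extended in
\cite[Lem.~2.5]{G}, is also the basis of \S\ref{sec1}, and the use of such
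classes to annihilate obstructions is in the spirit of semiregularity \cite{B}.
For unobstructedness in higher dimensions, see \cite{F2}.

The closest argument to ours is that of \cite[\S3]{G}. From it we keep the
local cohomology sequence on $\tilde X$, and the idea of accounting for the
global obstruction by classes which the maximal ideal annihilates. That proof
goes on to use the unobstructedness of the germ of the resolution, Reid's
division of rational Gorenstein points into types, the discriminant of the
miniversal family, a separate calculation in codimension two, and the Hodge
theory of a normal crossing divisor. Lemmas \ref{global} and \ref{local} and
Proposition \ref{generate} replace all of these. We have not seen Lemma
\ref{local}, or this use of the embedding, elsewhere.

Namikawa and Steenbrink \cite{NS} treated hypersurface singularities without
assuming a crepant resolution. Their method has been developed by Friedman and
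Laza \cite{FL}, Tenie \cite{T} and Imagi \cite{I}. These papers cover more
general singularities than ours, and \cite{T} recovers Gross's theorem. They
rely on mixed Hodge theory and the Du Bois invariants of the singular points.
The strategy of making the total space non-singular appears in \cite{FL} for
hypersurfaces and in \cite{T} for complete intersections; see Remark
\ref{onedirection}.

\section{Some Line Bundles}
\label{sec1}

\begin{say}
\label{setup}
We work over $\CC$, and cohomology is taken in the Zariski topology unless we
say otherwise. A \emph{Calabi-Yau threefold} is a normal projective threefold
$X$ with canonical singularities, $\omega_X\cong\OO_X$ and $H^1(\OO_X)=0$.
Canonical singularities are rational, hence Cohen-Macaulay
\cite[Thms.~5.10, 5.22]{KM}. So Serre duality holds on $X$, and $H^2(\OO_X)=0$.

Put $Z=\Sing(X)$ and $U=X-Z$. Let $\pi:\tilde X\to X$ be a projective
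resolution which is an isomorphism over $U$. Since
$H^1(\OO_{\tilde X})=H^2(\OO_{\tilde X})=0$, the Lefschetz $(1,1)$-theorem gives
\begin{equation}
\label{lefschetz}
c_1:\Pic\tilde X\otimes\CC\xrightarrow{\ \cong\ }H^1(\Omega^1_{\tilde X}).
\end{equation}
\end{say}

The following property of rational singularities is well known; compare
\cite[12.1.4]{KM92}.

\begin{lemma}
\label{descent}
Let $P\in X$, and let $L$ be a line bundle on $\tilde X$ which has degree zero
on every curve in $E=\pi^{-1}(P)$. Then a positive power of $L$ is trivial over
a neighborhood of $P$. If the hypothesis holds for every $P$, then a positive
power of $L$ lies in $\pi^*\Pic X$.
\end{lemma}

\begin{proof}
A numerically trivial line bundle on a projective scheme has a power which is a
deformation of the trivial bundle \cite[Cor.~1.4.38]{L}. So $c_1(L^m|_E)=0$ in
$H^2(E,\ZZ)$ for some $m>0$. In the analytic topology, the exponential sequence
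and the vanishing of $R^1\pi_*\OO_{\tilde X}$ embed
$(R^1\pi_*\OO_{\tilde X}^*)_P$ in $H^2(E,\ZZ)$. Thus $L^m$ is analytically
trivial near $E$. By GAGA, $\pi_*L^m$ is free of rank one at $P$, and a
generator vanishes nowhere on $E$. This generator trivializes $L^m$ over a
Zariski neighborhood of $P$. The last statement follows by quasi-compactness.
\end{proof}

\begin{proposition}
\label{embedding}
There is an embedding of $X$ in a product $\PP$ of projective spaces, with
tangent bundle $\T_\PP$, such that
\begin{itemize}
\item[(a)] $H^1(\T_\PP|_X)=0$;
\item[(b)] $H^1(\Omega^1_X)$ is spanned by the images of
$H^1(\Omega^1_\PP|_X)$ and $H^1_Z(\Omega^1_X)$.
\end{itemize}
\end{proposition}

\begin{proof}
Every line bundle on $X$ is a difference of very ample bundles with vanishing
$H^1$. So we may choose very ample $H_1,\ldots,H_r$ with $H^1(H_j)=0$ whose
Chern classes span the image of $\Pic X\otimes\CC$ in $H^1(\Omega^1_X)$. These
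embed $X$ in $\PP=\prod\PP^{n_j}$. Part (a) follows from $H^2(\OO_X)=0$ and the
Euler sequence
\[
0\to\OO_X^{\oplus r}\to\bigoplus_j H_j^{\oplus(n_j+1)}\to\T_\PP|_X\to0.
\]

For (b), let $\alpha\in H^1(\Omega^1_X)$. By \eqref{lefschetz} we can write
$\pi^*\alpha=\sum a_ic_1(L_i)$ with $a_i\in\CC$ linearly independent over
$\QQ$. If $\pi$ contracts a curve $C$, then $\pi^*\alpha$ pulls back to zero on
the normalization of $C$. Thus $\sum a_i(L_i\cdot C)=0$, and so each
$L_i\cdot C$ is zero. By Lemma \ref{descent}, $\pi^*\alpha=\pi^*\beta$ for some
linear combination $\beta$ of the $c_1(H_j)$. Now $\beta$ comes from
$H^1(\Omega^1_\PP|_X)$, while $\alpha-\beta$ vanishes on $U$ and so comes from
$H^1_Z(\Omega^1_X)$.
\end{proof}

We fix such an embedding for the rest of the paper.

\section{Obstructions in the presence of canonical singularities}
\label{sec2}

\begin{say}
Let $X$ be as in \ref{setup}; here $Z$ may have dimension one. Let $X_n$ be a
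flat deformation of $X$ over $A_n=\CC[t]/(t^{n+1})$, with $n\ge1$. For $m\le n$,
write $X_m$ for its restriction to $A_m$, and $\hat X_m$ for the formal
completion of $X_m$ along $Z$. The sheaf $\OO_{\hat X_m}$ is flat over
$\OO_{X_m}$. The tangent and obstruction spaces to be compared are those of
\cite[\S2]{G}:
\begin{align*}
T^1(X_m/A_m)&=\Ext^1_{X_m}(\Omega^1_{X_m/A_m},\OO_{X_m}),&
T^2&=\Ext^2_X(\Omega^1_X,\OO_X),\\
T^1_\loc(X_m/A_m)&=\Ext^1_{X_m}(\Omega^1_{X_m/A_m},\OO_{\hat X_m}),&
T^2_\loc&=\Ext^2_X(\Omega^1_X,\OO_{\hat X}).
\end{align*}
\end{say}

\begin{theorem}[Gross]
\label{obstructions}
Completion along $Z$ induces a commutative diagram with exact rows
\[
\xymatrix@C=30pt{
T^1(X_n/A_n)\ar[r]\ar[d]&T^1(X_{n-1}/A_{n-1})\ar[r]^-{\delta}\ar[d]&T^2\ar[d]^{l}\\
T^1_\loc(X_n/A_n)\ar[r]&T^1_\loc(X_{n-1}/A_{n-1})\ar[r]&T^2_\loc
}
\]
and $l$ is injective on $\im(\delta)$.
\end{theorem}

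\begin{proof}
The diagram is constructed as in \cite{G}. Put $\Omega=\Omega^1_{X_n/A_n}$, and
let $\F$ be $\OO_{X_m}$ or $\OO_{\hat X_m}$. Consider the change of rings
spectral sequence
\[
E_2^{p,q}=\Ext^p_{X_m}\bigl(\Tor_q^{\OO_{X_n}}(\Omega,\OO_{X_m}),\F\bigr)
\Rightarrow\Ext^{p+q}_{X_n}(\Omega,\F).
\]
For $q\ge1$ the Tor sheaves are supported on $Z$, which has codimension at
least two in the Cohen-Macaulay scheme $X_m$. As $\F$ is flat over $\OO_{X_m}$,
we get $E_2^{p,q}=0$ for $p\le1$ and $q\ge1$. Hence
$\Ext^i_{X_n}(\Omega,\F)=\Ext^i_{X_m}(\Omega^1_{X_m/A_m},\F)$ for $i\le2$. The
two rows now come from applying $\Hom_{X_n}(\Omega,\cdot)$ to
\[
0\to\OO_X\to\OO_{X_n}\to\OO_{X_{n-1}}\to0
\]
and to its completion.

Let $\tau\in\im(\delta)$ satisfy $l(\tau)=0$. By Serre duality, it is enough to
show that the Yoneda product $\tau\circ\alpha\in H^3(\OO_X)$ is zero for all
$\alpha\in H^1(\Omega^1_X)$. Proposition \ref{embedding}~(b) leaves two cases.

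Suppose first that $\alpha$ comes from $H^1(\Omega^1_\PP|_X)$. Since
$H^1(\T_\PP|_X)=0$, the embedding extends, one order at a time, to a morphism
$\phi:X_n\to\PP$. Its differential $\phi^*\Omega^1_\PP\to\Omega$ gives a
commutative square
\[
\xymatrix@C=30pt{
T^1(X_{n-1}/A_{n-1})\ar[r]^-{\delta}\ar[d]&\Ext^2_X(\Omega^1_X,\OO_X)\ar[d]\\
H^1(\phi^*\T_\PP|_{X_{n-1}})\ar[r]&\Ext^2_X(\Omega^1_\PP|_X,\OO_X).
}
\]
The lower left group is zero, because the sheaf is an iterated extension of
copies of $\T_\PP|_X$. So $\tau$ maps to zero in the lower right group, and
$\tau\circ\alpha=0$.

Suppose next that $\alpha$ comes from $H^1_Z(\Omega^1_X)$. This group is
$\varinjlim_k\Ext^1_X(\OO_X/\I^k,\Omega^1_X)$, where $\I$ is the ideal of $Z$
\cite[Thm.~2.8]{H}. So $\alpha$ is induced by some
$\alpha'\in\Ext^1_X(\OO_X/\I^k,\Omega^1_X)$. The natural map
\[
\Ext^3_X(\OO_X/\I^k,\OO_X)\to\Ext^3_X(\OO_X/\I^k,\OO_{\hat X})
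\]
is an isomorphism. Indeed, $\OO_{\hat X}$ is flat, and tensoring with it does
not change the sheaves $\lext^q(\OO_X/\I^k,\OO_X)$, which are killed by $\I^k$.
This isomorphism takes $\tau\circ\alpha'$ to $l(\tau)\circ\alpha'=0$. Hence
$\tau\circ\alpha=0$ again.
\end{proof}

\section{Smoothing complete intersection singularities}
\label{sec3}

\begin{say}
\label{crepant}
From now on $\tilde X$ is a non-singular Calabi-Yau threefold, and
$\pi:\tilde X\to X$ is a birational contraction, that is, a birational morphism
onto a normal projective variety. Then $K_X=\pi_*K_{\tilde X}=0$, so $\pi$ is
crepant. Thus $X$ is a Calabi-Yau threefold, $\pi$ is an isomorphism over $U$,
and \S\ref{sec1} applies. We write $\T$ for the tangent bundle of $\tilde X$,
and identify it with $\Omega^2_{\tilde X}$ by means of a nowhere zero $3$-form.

We assume that the singularities of $X$ are isolated complete intersections.
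Then the normal sheaf $N$ of $X$ in $\PP$ is locally free. Since $X$ has depth
three at each point of the finite set $Z$,
\begin{equation}
\label{depth}
H^i_Z(\F)=0\quad\text{for $i\le2$ and $\F$ locally free on $X$.}
\end{equation}
On any open subset of $U$, we denote by $\kappa:H^0(N)\to H^1(\T)$ the
connecting map of the sequence
\[
0\to\T|_U\to\T_\PP|_U\to N|_U\to0.
\]
\end{say}

\begin{lemma}
\label{hilbert}
We have $H^1(X,N)=0$, and $\kappa:H^0(X,N)\to H^1(U,\T)$ is surjective.
\end{lemma}

\begin{proof}
As $X$ is a reduced local complete intersection, the sequence
\[
0\to N^\vee\to\Omega^1_\PP|_X\to\Omega^1_X\to0
\]
is exact. With \eqref{depth} it gives $H^1_Z(\Omega^1_X)=0$. So by Proposition
\ref{embedding}, $H^1(\Omega^1_\PP|_X)\to H^1(\Omega^1_X)$ is surjective and
$H^2(\Omega^1_\PP|_X)=H^1(\T_\PP|_X)^\vee=0$. Hence $H^2(N^\vee)=0$, and dually
$H^1(N)=0$. The second statement holds because \eqref{depth} gives
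$H^0(U,N)=H^0(X,N)$ and $H^1(U,\T_\PP|_U)=H^1(X,\T_\PP|_X)=0$.
\end{proof}

\begin{say}
\label{coordinates}
Fix $P\in Z$ and put $E=\pi^{-1}(P)$. Let $x_1,\ldots,x_e$ be affine
coordinates on $\PP$ centered at $P$, and let $f_1,\ldots,f_c$, with $c=e-3$,
generate the ideal of $X$ near $P$. Choose an affine neighborhood $B\subseteq X$
of $P$ with $B\cap Z=\{P\}$, so small that these functions trivialize
$\T_\PP|_B$ and $N|_B$. The map $\T_\PP|_B\to N|_B$ is then the Jacobian matrix
$Df$, and we have an exact sequence
\[
\OO_B^{e}\xrightarrow{\ Df\ }\OO_B^{c}\longrightarrow\TT^1\longrightarrow0,
\qquad\TT^1=\lext^1(\Omega^1_B,\OO_B).
\]
Put $Y=\pi^{-1}(B)$. Then $H^1(Y,\OO_Y)=0$, since $P$ is a rational
singularity. Identifying $Y-E$ with $B-P$, we obtain $\OO(B)$-linear maps
\[
H^0(B,N)\xrightarrow{\ \kappa\ }H^1(Y-E,\T)\xrightarrow{\ \partial\ }H^2_E(\T).
\]
\end{say}

\begin{say}
\label{classes}
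An irreducible curve $C\subseteq E$ has a fundamental class
$[C]\in H^2_C(\Omega^2_{\tilde X})=H^2_C(\T)$; see \cite{Gro} or \cite{EZ}. We
use the same symbol for its images under enlargement of the support, and we
need two standard properties. First, under Serre duality its image in
$H^2(\tilde X,\Omega^2_{\tilde X})$ is the linear form $c_1(L)\mapsto L\cdot C$.
Second, if $a,b$ generate the ideal of $C$ at its generic point, then $[C]$ is
represented there by the \v{C}ech cocycle $da\wedge db/ab$. It follows that
\begin{equation}
\label{killed}
x_j[C]=0\ \text{ in }H^2_C(\Omega^2_Y),\qquad
dx_j\wedge[C]=0\ \text{ in }H^2_C(\Omega^3_Y).
\end{equation}
Indeed, both equations can be checked at the generic point of $C$, because a
vector bundle on $Y$ has no $H^2$ with supports in a finite set. There
$x_j=pa+qb$ for some functions $p,q$, since $x_j$ vanishes on $E$. So both
$x_j\,da\wedge db$ and
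$dx_j\wedge da\wedge db=(a\,dp+b\,dq)\wedge da\wedge db$ have coefficients in
$(a,b)$, and the corresponding cocycles are coboundaries.
\end{say}

The next two lemmas are the global and the local half of the argument. The
first says that curves in $E$ account for the failure of a local deformation to
extend to $X$, up to deformations of $Y$. The second shows what this means for
the equations of $X$.

\begin{lemma}
\label{global}
For every $g\in H^0(B,N)$ there are a section $s\in H^0(X,N)$, finitely many
irreducible curves $C_i\subseteq E$, and $a_i\in\CC$, such that
\[
\partial\kappa(g-s)=\sum a_i[C_i]\quad\text{in }H^2_E(\T).
\]
\end{lemma}

\begin{proof}
By Serre duality and \eqref{lefschetz}, $H^2(\tilde X,\T)$ is the dual of
$\Pic\tilde X\otimes\CC$. Let $\lambda$ be the linear form given by the image
of $\partial\kappa(g)$. As this class is supported on $E$, $\lambda$ vanishes
on line bundles which are trivial near $E$. By Lemma \ref{descent}, it vanishes
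on every line bundle having degree zero on all curves $C\subseteq E$. Such
bundles span the common kernel of the forms $L\mapsto L\cdot C$, because these
forms are defined over $\QQ$. So $\lambda$ is a finite linear combination of
these forms.

Thus for suitable $a_i$ and $C_i$, the class $\partial\kappa(g)-\sum a_i[C_i]$
maps to zero in $H^2(\tilde X,\T)$. It is therefore the boundary of some
$\eta\in H^1(\tilde X-E,\T)$. By Lemma \ref{hilbert} there is an $s$ with
$\kappa(s)=\eta|_U$. Since $Y-E\subseteq U$, excision shows that the boundary
of $\eta$ is $\partial\kappa(s)$.
\end{proof}

\begin{lemma}
\label{local}
Suppose that $h\in H^0(B,N)$ satisfies $\partial\kappa(h)=\sum a_i[C_i]$, where
the sum may be empty. Then the section of $\pi^*\TT^1$ defined by $h$ is zero
on $W=Y-\bigcup C_i$.
\end{lemma}

\begin{proof}
Put $C=\bigcup C_i$ and $\gamma=\sum a_i[C_i]\in H^2_C(\T)$. We have a
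commutative diagram with exact rows
\[
\xymatrix@C=22pt{
H^1(Y,\T)\ar[r]\ar@{=}[d]&H^1(W,\T)\ar[r]\ar[d]&H^2_C(\T)\ar[r]\ar[d]
&H^2(Y,\T)\ar@{=}[d]\\
H^1(Y,\T)\ar[r]&H^1(Y-E,\T)\ar[r]^-{\partial}&H^2_E(\T)\ar[r]&H^2(Y,\T).
}
\]
Since $\gamma$ maps to $\partial\kappa(h)$, it dies in $H^2(Y,\T)$, so it is
the boundary of some $\theta\in H^1(W,\T)$. After correcting $\theta$ by an
element of $H^1(Y,\T)$, we have $\theta|_{Y-E}=\kappa(h)$.

Consider $d\pi:\T|_Y\to\OO_Y^e$. Under the identifications $\T|_Y=\Omega^2_Y$
and $\OO_Y=\Omega^3_Y$, its $j$-th component is the wedge product with $dx_j$.
So $d\pi(\gamma)=0$ by \eqref{killed}. Hence $d\pi(\theta)\in H^1(W,\OO_Y^e)$
comes from $H^1(Y,\OO_Y^e)$, which is zero.

Represent $\theta$ by a cocycle $(\theta_{\alpha\beta})$ on an affine cover
$\{W_\alpha\}$ of $W$. We can now write
$d\pi(\theta_{\alpha\beta})=u_\beta-u_\alpha$ with $u_\alpha\in\OO(W_\alpha)^e$.
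As $Df\circ d\pi=0$, the vectors $Df\cdot u_\alpha$ glue to a section $h'$ of
$\OO_W^c$. Over $Y-E$ the $u_\alpha$ are local liftings of $h'$, so
$\kappa(h')=\theta|_{Y-E}=\kappa(h)$. Therefore $h-h'=Df\cdot w$ on $Y-E$ for
some $w\in\OO(B-P)^e=\OO(B)^e$. The equation
\[
h=Df\cdot(u_\alpha+w)
\]
holds on the dense subset $W_\alpha-E$, and hence on all of $W_\alpha$.
\end{proof}

\begin{proposition}
\label{generate}
If $P$ is not an ordinary double point, then the map
\[
H^0(X,N)\to\TT^1\otimes\CC(P)=\CC^c/\im Df(P)
\]
is surjective.
\end{proposition}

\begin{proof}
Suppose that the class of $g\in H^0(B,N)$ is not in the image. Take $s$ and
$C_i$ as in Lemma \ref{global}, and put $h=g-s$. Then $h$ is non-zero in
$\TT^1\otimes\CC(P)$, which is the fibre of $\pi^*\TT^1$ at every point of $E$.
By Lemma \ref{local}, $E=\bigcup C_i$. So $Y\to B$ is a small resolution, and
the Gorenstein point $P$ is terminal. By Reid's theorem
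(\cite{R}, \cite[Cor.~5.38]{KM}), $(X,P)$ is analytically a hypersurface germ
$\{F(z)=0\}\subseteq(\CC^4,0)$.

In particular $\TT^1$ is cyclic, so $h$ generates it. Its annihilator $J$ is
generated analytically by the partial derivatives of $F$. By \eqref{killed},
\[
\partial\kappa(x_jh)=\sum a_i\,x_j[C_i]=0.
\]
Lemma \ref{local}, applied to $x_jh$ and the empty sum, shows that $x_j$ is
zero in $\pi^*\TT^1\cong\OO_Y/J\OO_Y$. The $x_j$ generate the maximal ideal of
$P$. So near each point of $E$, the coordinates $z_1,\ldots,z_4$ are
holomorphic linear combinations of the partial derivatives of $F$. Since $\pi$
is proper, there is a constant $K$ with
\begin{equation}
\label{gradient}
|z|\le K\,|dF(z)|\quad\text{for all $z\in X$ near $P$.}
\end{equation}

Let $Q$ be the Hessian matrix of $F$ at $0$. It is degenerate, because $P$ is
not an ordinary double point. So the tangent cone of $X$ at $P$ contains a
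vector $v\ne0$ with $Qv=0$. Indeed, if $Q\ne0$ the cone is the quadric defined
by $Q$, which contains $\ker Q$, and if $Q=0$ any non-zero vector of the cone
will do. Choose points $z^{(k)}\in X-P$ tending to $P$ such that the lines
$\CC z^{(k)}$ tend to $\CC v$. Then
\[
dF(z^{(k)})=Qz^{(k)}+O(|z^{(k)}|^2)=o(|z^{(k)}|),
\]
which contradicts \eqref{gradient}.
\end{proof}

\begin{theorem}[Gross]
\label{main}
Let $\pi:\tilde X\to X$ be a birational contraction of a non-singular
Calabi-Yau threefold, and assume that the singularities of $X$ are isolated
complete intersections. Then some deformation of $X$ smooths every singular
point which is not an ordinary double point. In particular, $X$ is smoothable
if none of its singular points is an ordinary double point.
\end{theorem}

\begin{proof}
The subscheme $X\subseteq\PP$ is a local complete intersection, and $H^1(N)=0$
by Lemma \ref{hilbert}. So the Hilbert scheme of $\PP$ is non-singular at the
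point $0=[X]$, with tangent space $H^0(N)$ \cite[Thm.~4.3.5]{S}. Let $S$ be a
non-singular connected neighborhood of $0$, and let $\X\subseteq\PP\times S$ be
the universal family.

By flatness, $\X$ is non-singular at the points of $U$. Let $P\in Z$ be a point
other than an ordinary double point. Near $(P,0)$, the ideal of $\X$ is
generated by liftings of $f_1,\ldots,f_c$. Their differential at $(P,0)$ is the
map
\[
\CC^e\oplus H^0(N)\to\CC^c,\qquad(u,s)\mapsto Df(P)u+s(P),
\]
which is surjective by Proposition \ref{generate}. So $\X$ is non-singular at
$(P,0)$. Thus $\Sigma=\Sing(\X)$ meets $X$ only in ordinary double points.

By generic smoothness, $\X-\Sigma\to S$ is smooth over a dense Zariski open set
$S'\subseteq S$. Choose a disc $\Delta\subseteq S$ centered at $0$ with
$\Delta-\{0\}\subseteq S'$. For $t\in\Delta-\{0\}$ we have
$\Sing(\X_t)\subseteq\Sigma$. Since $\Sigma$ is proper over $S$, these singular
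points lie in any prescribed neighborhood of the ordinary double points of $X$
once $t$ is small. The restriction of $\X$ to $\Delta$ is the required
deformation.
\end{proof}

\begin{remark}
\label{onedirection}
The proof uses all of Proposition \ref{generate}, and not just one direction
which is non-zero in $\TT^1\otimes\CC(P)$. One direction is enough for a
hypersurface. It need not be enough in general, as Tenie \cite{T} pointed out
in correcting \cite[Lem.~3.7]{G}. For instance, the equations
\[
x_1^2+\cdots+x_5^2=t,\qquad x_2^2+2x_3^2+3x_4^2+4x_5^2=0
\]
deform the cone over a quartic del Pezzo surface in such a direction, and every
fibre is singular at $(\pm\sqrt t,0,0,0,0)$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{B} S.~Bloch, \emph{Semi-regularity and de Rham cohomology},
Invent. Math. \textbf{17} (1972), 51--66.

\bibitem{EZ} F.~El Zein, \emph{Complexe dualisant et applications \`a la classe
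fondamentale d'un cycle}, Bull. Soc. Math. France, M\'emoire \textbf{58} (1978).

\bibitem{F} R.~Friedman, \emph{Simultaneous resolution of threefold double
points}, Math. Ann. \textbf{274} (1986), 671--689.

\bibitem{F2} R.~Friedman, \emph{Unobstructed deformations for singular
Calabi-Yau varieties}, arXiv:2506.09857.

\bibitem{FL} R.~Friedman and R.~Laza, \emph{Deformations of singular Fano and
Calabi-Yau varieties}, arXiv:2203.04823.

\bibitem{G} M.~Gross, \emph{Deforming Calabi-Yau threefolds}, Math. Ann.
\textbf{308} (1997), 187--220; revised in 2025, arXiv:alg-geom/9506022.
Statements are cited by their original numbers.

\bibitem{Gro} A.~Grothendieck, \emph{Th\'eor\`emes de dualit\'e pour les
faisceaux alg\'ebriques coh\'erents}, S\'eminaire Bourbaki, Exp.~149 (1957).

\bibitem{H} R.~Hartshorne, \emph{Local cohomology}, Lecture Notes in Math.
\textbf{41}, Springer, 1967.

\bibitem{I} Y.~Imagi, \emph{Deformations of compact Calabi--Yau and Fano
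varieties with isolated singularities}, arXiv:2609.00758.

\bibitem{KM92} J.~Koll\'ar and S.~Mori, \emph{Classification of
three-dimensional flips}, J. Amer. Math. Soc. \textbf{5} (1992), 533--703.

\bibitem{KM} J.~Koll\'ar and S.~Mori, \emph{Birational geometry of algebraic
varieties}, Cambridge Univ. Press, 1998.

\bibitem{L} R.~Lazarsfeld, \emph{Positivity in algebraic geometry I},
Springer, 2004.

\bibitem{N} Y.~Namikawa, \emph{On deformations of Calabi-Yau 3-folds with
terminal singularities}, Topology \textbf{33} (1994), 429--446.

\bibitem{NS} Y.~Namikawa and J.~H.~M.~Steenbrink, \emph{Global smoothing of
Calabi-Yau threefolds}, Invent. Math. \textbf{122} (1995), 403--419.

\bibitem{R} M.~Reid, \emph{Minimal models of canonical 3-folds}, Adv. Stud.
Pure Math. \textbf{1} (1983), 131--180.

\bibitem{S} E.~Sernesi, \emph{Deformations of algebraic schemes},
Springer, 2006.

\bibitem{T} A.~Tenie, \emph{Global smoothing of singular Fano and Calabi-Yau
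varieties}, arXiv:2602.07615.

\end{thebibliography}

\end{document}
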